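\documentclass[twoside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{On conjecture $\cO$ for Fano manifolds of large index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Conjecture $\cO$ for all Fano $n$-folds of index greater than $(3n+2)/4$. We also prove it for index greater than $(2n+2)/3$ when pairs of incident lines have the expected dimension. For large $n$ we give counterexamples of every index from $4$ to $n/2$. The bound $n/2$ is optimal in Picard number at least two.
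\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a Fano manifold of dimension $n$ and index $r$, and write $c_1(X)=rh$. On $H(X):=H^{even}(X,\bC)$ we have the quantum product $\star_0$, with all Novikov variables equal to one:
\[
\int_X(\phi_1\star_0\phi_2)\cup\phi_3=\sum_{d}\la\phi_1,\phi_2,\phi_3\ra_{0,d}.
\]
The sum runs over effective curve classes, and its terms are genus-zero Gromov--Witten invariants. Let $T(X)$ be the spectral radius of the operator $(c_1(X)\star_0)$. The following conjecture of Galkin--Golyshev--Iritani \cite{GGI} underlies their Gamma conjecture I.

\begin{conjecture}[Conjecture $\cO$]\
\begin{enumerate}
\item $T(X)$ is a simple root of the characteristic polynomial of $(c_1(X)\star_0)$.
\item Every eigenvalue $\lambda$ with $|\lambda|=T(X)$ satisfies $\lambda^r=T(X)^r$.
\end{enumerate}
\end{conjecture}

The conjecture holds for homogeneous spaces \cite{CL}, odd symplectic Grassmannians \cite{LMS}, del Pezzo surfaces \cite{HKLY} and blow-ups of projective spaces along linear subspaces \cite{Ya}. Ke \cite{Ke} proved it for all Fano complete intersections in projective spaces, extending work of Galkin--Iritani \cite{GI}. Each of these proofs starts from an explicit description of the manifold. The conjecture is false in general: Galkin--Hu--Iritani--Ke--Li--Su \cite{GHIKLS} disproved it for $\bP_{\bP^m}(\cO\oplus\cO(m))$ with $m\geq3$ odd, which has index one.

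This raises the question of which intrinsic conditions on $X$ imply the conjecture. Here we study the role of the index. By a \emph{line} we mean a map $\bP^1\to X$ of $h$-degree one, up to reparametrization. Let $U$ be the moduli space of lines with one marked point,\[
U:=\overline M_{0,1}(X,1),\qquad \ev:U\to X.
\]
If $r>(n+1)/2$, then $U\times_XU$ is nonempty and its expected dimension is $n+2r-4$. Our results are as follows.

\begin{theorem}\label{main}
A Fano manifold $X$ satisfies Conjecture $\cO$ in each of the following cases:
\begin{itemize}
\item[(i)] $r>(3n+2)/4$;
\item[(ii)] $r>(2n+2)/3$ and $\dim U\times_XU=n+2r-4$;
\item[(iii)] $r>n/2$ and $b_2(X)\geq2$.
\end{itemize}
Counted with multiplicity, $(c_1(X)\star_0)$ has exactly $r$ nonzero eigenvalues in the case (i), and at most $2r$ whenever $r>(2n+2)/3$.
\end{theorem}

\begin{theorem}\label{counter}
There is an integer $n_0$ such that, for all $n\geq n_0$ and $4\leq r\leq n/2$, the toric manifold
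\[
X_{n,r}:=\bP_{\bP^{n+1-r}}\big(\cO^{\oplus(r-1)}\oplus\cO(n+2-2r)\big)
\]
is a Fano $n$-fold of index $r$ for which Conjecture $\cO$ fails. For $r=n/2$ this holds for every even $n\geq100$.
\end{theorem}

In the case (i), the nonzero spectrum therefore has the same shape as that of a complete intersection of index at least two \cite[Section 2]{Ke}. In the cases (i) and (ii) we assume nothing about the linear system $|h|$, and we use neither a classification nor a mirror theorem. The dimension condition in (ii) holds, for example, if the lines through each point form a family of dimension $r-2$. Since Gromov--Witten invariants are deformation invariant, it is enough to check it on one deformation of $X$.

The two theorems determine the optimal bound on the index when $b_2\geq2$. They fall short of doing so when $b_2=1$. In that case we do not know whether Conjecture $\cO$ holds throughout the range $n/2<r\leq(3n+2)/4$, and we could not remove the dimension condition in (ii).

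The proof of the cases (i) and (ii) has two steps. The first is a theorem of Barth type \cite{Ba}, which needs no projective embedding: in degrees below $2r-n$, the cohomology of $X$ is that of projective space. We show that divisibility of a class by $h$ spreads along chains of lines, using the \emph{relative hard Lefschetz theorem}. The use of hard Lefschetz for Barth's theorem goes back to Hartshorne \cite{Ha}. The transport of cohomology classes along chains of minimal rational curves also appears in the work of Jiang--Li \cite[Section 2]{JL}, for families all of whose members are free.

Together with the $\bZ/r$-grading of $\star_0$, the first step reduces the nonzero spectrum to a matrix of size at most two. The second step determines signs. In the case (ii) the entries are intersection numbers of effective cycles with nef divisors, and we argue in the spirit of the Perron--Frobenius method of \cite{CL}. In the case (i) we have no control over the dimension of the space of lines, so the sign of the relevant virtual count is not evident. We obtain it from rational curves of large degree through a very general point, using Givental's \emph{graph space} \cite{Gi}.

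The manifolds $X_{n,r}$ are higher-index analogues of those in \cite{GHIKLS}.

Section 2 treats the cohomology in low degrees, and Section 3 proves the cases (i) and (ii). Section 4 contains the case (iii), which follows from known results, and the proof of Theorem \ref{counter}.

\section{Lines and cohomology in low degrees}

Theorem \ref{main} is clear for $\bP^1$. In this section and the next we assume $n\geq2$ and $r>(n+2)/2$, which covers the remaining manifolds with $r>(3n+2)/4$ or $r>(2n+2)/3$. We set
\[
c:=n+1-r,\qquad \delta:=2r-n.
\]
Then $0\leq c\leq r-1$. Cohomology has complex coefficients.

By Wi\'sniewski \cite{W1} we have $b_2(X)=1$. We recall some standard facts from \cite[Chapters II and IV]{Ko}. Through each point of $X$ passes a rational curve of anticanonical degree at most $n+1<2r$, and such a curve is a line. Lines cannot break, so $F:=\overline M_{0,0}(X,1)$ is a projective scheme and $U\to F$ is a $\bP^1$-bundle. Moreover:
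\begin{itemize}
\item[(a)] every irreducible component of $U$ has dimension at least $n+r-2$;
\item[(b)] the map $(\ev_1,\ev_2):U\times_FU\to X\times X$ is finite over the complement of the diagonal;
\item[(c)] any two points of $X$ are joined by a chain of lines.
\end{itemize}
Here (a) is deformation theory and (b) is bend-and-break. For (c), the quotient of $X$ by chains of lines is a point because $b_2(X)=1$.

For $\alpha\in H^*(X)$ we write $\alpha_i:=\ev_i^*\alpha\in H^*(U\times_FU)$.

\begin{lemma}\label{difference}
The class $\alpha_2-\alpha_1$ is divisible by $h_2-h_1$.
\end{lemma}
\begin{proof}
The class $\ev^*h$ has degree one on the fibres of $U\to F$. By the Leray--Hirsch theorem, $\ev^*\alpha=a+w\cup\ev^*h$ with $a,w\in H^*(F)$. Hence $\alpha_2-\alpha_1=w\cup(h_2-h_1)$.
\end{proof}

For an irreducible projective variety $Y$, the intersection cohomology $IH^*(Y)$ is a module over $H^*(Y)$, and $IH^0(Y)$ is spanned by an element $1$. Let $\widetilde Y\to Y$ be a surjection from a connected smooth projective variety. By the decomposition theorem \cite{BBD}, the $H^*(Y)$-module $H^*(\widetilde Y)$ has a direct summand $IH^*(Y)$ containing $1$. So for $\alpha,\eta_1,\dots,\eta_m\in H^*(Y)$,
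\begin{equation}\label{cover}
\alpha\cdot1\in\sum_i\eta_i\,IH^*(Y)\iff \alpha|_{\widetilde Y}\in\sum_i\eta_i\,H^*(\widetilde Y).
\end{equation}

\begin{lemma}\label{descent}
Let $f:\Gamma\to Y$ be a surjection of irreducible projective varieties, let $d=\dim\Gamma-\dim Y$, and let $\xi$ be an $f$-ample class. There is an $H^*(Y)$-linear map $p:IH^*(\Gamma)\to IH^*(Y)$ of degree zero such that $p(1)=1$ and
\[
p\big(\xi\, IH^m(\Gamma)\big)=0\quad\text{for all }m<d.
\]
\end{lemma}
\begin{proof}
Let $K=Rf_*IC_\Gamma$, where $IC_\Gamma$ is normalized to be perverse. For $j\geq0$ let $P_j\subset{}^p\mathcal H^{-j}(K)$ be the $\xi$-primitive part. The decomposition theorem gives morphisms $\iota_j:P_j[j]\to K$ inducing these inclusions. By the relative hard Lefschetz theorem \cite{BBD},
\[
\sum\xi^i\circ\iota_j:\ \bigoplus_{0\leq i\leq j}P_j[j-2i]\longrightarrow K
\]
is an isomorphism on perverse cohomology, and hence an isomorphism. Therefore
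\[
IH^m(\Gamma)=\bigoplus_{0\leq i\leq j}H^{m-\dim\Gamma+j-2i}(Y,P_j),
\]
compatibly with the action of $H^*(Y)$. For $i<j$, the class $\xi$ maps the summand $(i,j)$ into the summand $(i+1,j)$.

A perverse sheaf on $Y$ has no cohomology in degrees below $-\dim Y$. So the summand $(i,j)$ contributes to $IH^m(\Gamma)$ only if $j-2i\geq d-m$. For $m<d$ this forces $i<j$. Thus $\xi\,IH^m(\Gamma)$ lies in the sum of the summands with $i\geq1$.

The summands with $i\geq1$ lie in the image of $\xi$, so they do not contribute to $IH^0(\Gamma)$. Decompose each $P_j$ into simple objects. The line $IH^0(\Gamma)$ then comes from a single simple summand, with $i=0$. The section $1$ is nonzero over a general point of $Y$. So this summand has full support, and its irreducible local system has a nonzero global section. It is therefore $IC_Y[d]$. We take $p$ to be the projection onto it, scaled so that $p(1)=1$.
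\end{proof}

\begin{lemma}\label{barth}
For $0<k<\delta$ we have $H^k(X)=h\cup H^{k-2}(X)$. In particular, $H^{2j}(X)=\bC h^j$ for $2j<\delta$.
\end{lemma}
\begin{proof}
Fix $\alpha\in H^k(X)$. Call an irreducible closed subvariety $Y\subset X$ \emph{good} if
\[
\dim Y\geq r-1\quad\text{and}\quad\alpha\cdot1\in h\,IH^*(Y).
\]
We must show that $X$ is good.

We first find one good subvariety. Fix $y\in X$. By (a), an irreducible component of $\ev^{-1}(y)$ has dimension at least $r-2$. Let $M\subset U\times_FU$ be the $\bP^1$-bundle over it. By (b), $\dim\ev_2(M)\geq r-1$. On $M$ we have $\alpha_1=h_1=0$, so $\alpha_2$ is divisible by $h_2$ by Lemma \ref{difference}. By \eqref{cover}, $\ev_2(M)$ is good.

Now let $Y$ be good, and let $V$ be any irreducible component of $\ev^{-1}(Y)$. Since $X$ is smooth, (a) gives $\dim V\geq\dim Y+r-2$. Let $M\subset U\times_FU$ be the $\bP^1$-bundle over $V$, let $\Gamma\subset X\times X$ be its image, and put $Y':=\ev_2(M)$. We claim that $Y'$ is good.

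By (b), $\dim\Gamma\geq\dim Y+r-1$. As $\Gamma\subset Y\times Y'$, this gives $\dim Y'\geq r-1$. It also gives
\[
d:=\dim\Gamma-\dim Y'\geq 2r-2-n=\delta-2>k-2.
\]
Choose a resolution $\widetilde Y\to Y$. Choose also a connected smooth projective variety $\widetilde M$ surjecting onto $M$, such that $\ev_1:\widetilde M\to Y$ lifts to $\widetilde Y$. On $\widetilde M$ the class $\alpha_1$ is divisible by $h_1$. By Lemma \ref{difference}, $\alpha_2$ lies in the ideal of $H^*(\widetilde M)$ generated by $h_1$ and $h_2$. Applying \eqref{cover} to $\widetilde M\to\Gamma$, we get
\[
\alpha_2\cdot1\in h_1\,IH^{k-2}(\Gamma)+h_2\,IH^{k-2}(\Gamma).
\]
The class $h_1$ is relatively ample for $\Gamma\to Y'$. The map $p$ of Lemma \ref{descent} kills the first term, so $\alpha\cdot1\in h\,IH^{k-2}(Y')$. This proves the claim.

Thus all the lines meeting a good subvariety lie in a finite union of good subvarieties. By (c), $X$ is a countable union of good subvarieties, and so it is one of them.
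\end{proof}

\section{Proof of the cases (i) and (ii)}

Put $A:=(h\star_0)$, so that $(c_1(X)\star_0)=rA$. Since $2r>n+1$, curves of degree at least two do not contribute to $A$. By the divisor axiom,
\[
A=h+\Lambda,\qquad\text{where }\int_X\Lambda\alpha\cup\beta=\la\alpha,\beta\ra_{0,1}.
\]
Here $h$ acts by cup product, and $\Lambda$ maps $H^{2j}(X)$ to $H^{2(j+1-r)}(X)$. We set
\[
p_i:=\frac{\la h^{r-1+i},h^{n-i}\ra_{0,1}}{\int_Xh^n}\quad(0\leq i\leq c),\qquad P:=\sum_{i=0}^cp_i.
\]
These are rational numbers, and $p_i=p_{c-i}$.

For $k\in\bZ/r$ let $V_k:=\bigoplus_{j\equiv k}H^{2j}(X)$.

\begin{lemma}\label{cyclic}
Fix $k$. Counted with multiplicity, the nonzero eigenvalues of $A$ are the $r$-th roots of the nonzero eigenvalues of $A^r|_{V_k}$. In particular, Conjecture $\cO$ holds if $A^r|_{V_k}$ has a simple positive eigenvalue that exceeds the modulus of all its other eigenvalues.
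\end{lemma}
\begin{proof}
The operator $A$ maps $V_j$ to $V_{j+1}$. Let $V_j'\subset V_j$ be the sum of the generalized eigenspaces of $A^r$ with nonzero eigenvalue. Then $A:V'_j\to V'_{j+1}$ is an isomorphism. So the characteristic polynomial of $A$ on $\bigoplus_jV_j'$ is $\det(t^r-A^r|_{V'_k})$.
\end{proof}

For the case (i) we need the coefficients of the quantum period,
\[
G_0:=1,\qquad G_e:=\la\tau_{re-2}(\pt)\ra_{0,e}\quad(e\geq1).
\]

\begin{lemma}\label{period}
For all $e\geq1$ we have $G_e\geq 1/(re)!$.
\end{lemma}
\begin{proof}
Choose $y\in X$ very general, so that every rational curve through $y$ is free \cite[II.3.11]{Ko}. Embed $X$ in a projective space $\bP^N$ by a multiple $mh$, and let $\hat y\in\bC^{N+1}$ lie over $y$. Let $\bA$ be the affine space of vector-valued polynomials
\[
\hat y\,t^{me}+a_1t^{me-1}+\dots+a_{me},\qquad a_j\in\bC^{N+1}.
\]
Rescaling $t$ gives an action of $\bC^*$ on $\bA$, in which $a_j$ has weight $j$.

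In the graph space $\overline M_{0,0}(X\times\bP^1,(e,1))$, consider the stable maps that have no vertical component over $\infty$ and whose horizontal component sends $\infty$ to $y$. They form a stack $\mathcal G$ with an equivariant virtual class of dimension $re$. Givental's morphism to the space of polynomial maps \cite{Gi} multiplies the horizontal component by a polynomial vanishing at the positions of the vertical components. The preimage of $\bA$ is $\mathcal G$, so we obtain a proper equivariant morphism
\[
\pi:\mathcal G\to\bA.
\]

The fixed locus of $\mathcal G$ consists of the stable maps whose horizontal component is constant and whose vertical components lie over $0$. It is the fibre of $\overline M_{0,1}(X,e)$ over $y$. Its virtual normal bundle has Euler class $z(z-\psi)$, where $z$ is the equivariant parameter. By virtual localization \cite{GP}, the equivariant multiplicity of $\pi_*[\mathcal G]^{vir}$ at the origin of $\bA$ is
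\begin{equation}\label{multiplicity}
\Big\la\frac{\pt}{z(z-\psi)}\Big\ra_{0,e}=G_e\,z^{-re}.
\end{equation}

Next we identify this cycle. The morphisms $f:\bP^1\to X$ of degree $e$ with $f(\infty)=y$ form an open subset $\mathcal G^\circ\subset\mathcal G$. It is nonempty, since it contains covers of lines. It is smooth and unobstructed of dimension $re$, and $\pi$ is injective on it. The image of a point of $\mathcal G\setminus\mathcal G^\circ$ is determined by a based morphism of some degree $e'<e$ and an effective divisor of degree $e-e'$ on $\bP^1\setminus\{\infty\}$. These data have dimension at most $re'+(e-e')<re$. Hence $\pi_*[\mathcal G]^{vir}$ is the fundamental cycle of the closure of $\pi(\mathcal G^\circ)$.

Let $Z$ be an irreducible component of this closure, and let $H_Z(q)$ be the Hilbert series of its positively graded coordinate ring. The contribution of $Z$ to \eqref{multiplicity} is $m_Z\,z^{-re}$, where
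\[
m_Z=\lim_{q\to1^-}(1-q)^{re}H_Z(q)>0.
\]
It remains to show that $m_Z\geq1/(re)!$.

Choose affine coordinates on $\bP^N$ near $y$, and expand $f\in\mathcal G^\circ$ in powers of $1/t$. The coefficients of order $j$ are homogeneous polynomials of weight $j$ on $\bA$. On the tangent space to $\mathcal G^\circ$ at $f$, the differentials of the coefficients of order at most $j$ have common kernel
\[
H^0\big(\bP^1,f^*T_X\otimes\cO(-(j+1)\infty)\big).
\]
This space has dimension $re$ for $j=0$, and its dimension drops strictly with $j$ until it is zero. So there are algebraically independent homogeneous functions on $Z$ of weights $w_1,\dots,w_{re}$ with $w_i\leq i$. Comparing $H_Z$ with the Hilbert series of the subring they generate, we get $m_Z\geq1/(w_1\cdots w_{re})\geq1/(re)!$.
\end{proof}

\begin{lemma}\label{recursion}
If $2c<\delta$, then for all $e\geq1$,
\[
G_{e+1}=\frac{\sum_{i=0}^cp_i\,e^{c-i}(e+1)^i}{(e+1)^{n+1}}\,G_e.
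\]
\end{lemma}
\begin{proof}
Put $v_0:=\pt$. For $e\geq1$, define $v_e\in H(X)$ by
\[
\int_Xv_e\cup\alpha=\sum_{k\geq0}\la\tau_k(\pt),\alpha\ra_{0,e}.
\]
The string equation gives $\int_Xv_e=G_e$. Since $h\cup\pt=0$, the divisor axiom and the genus-zero topological recursion relation give the quantum differential equation in the form
\begin{equation}\label{qde}
(e-h)\,v_e=\Lambda v_{e-1}.
\end{equation}

The image of $\Lambda$ lies in degrees at most $2c$. By Lemma \ref{barth}, it is contained in the span of $1,h,\dots,h^c$, and $\Lambda h^{r-1+i}=p_ih^i$. By \eqref{qde}, $v_e$ is $(e-h)^{-1}$ times a polynomial in $h$ of degree at most $c$. So for $c\leq j\leq n$, the coefficient of $h^j$ in $v_e$ is $\gamma_e\,e^{n-j}$, where $\gamma_e:=G_e/\int_Xh^n$. As $r-1\geq c$, we obtain
\[
\Lambda v_e=\gamma_e\sum_{i=0}^cp_i\,e^{c-i}h^i.
\]
Multiply by $(e+1-h)^{-1}$ and take the coefficient of $h^n$.
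\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in the case (i)]
The inequality $r>(3n+2)/4$ is equivalent to $2c<\delta$. Since $c<r$ and $c+r=n+1$, Lemma \ref{barth} gives $V_c=H^{2c}(X)=\bC h^c$. Expand $(h+\Lambda)^rh^c$. For degree reasons only the words with exactly one $\Lambda$ survive, and so
\[
A^rh^c=\sum_{j=0}^{r-1}h^{r-1-j}\Lambda h^{c+j}=P\,h^c.
\]

By Lemma \ref{period}, all $G_e$ are positive. By Lemma \ref{recursion}, $(e+1)^rG_{e+1}/G_e$ tends to $P$. Using Lemma \ref{period} again, we find
\[
P=\lim_{e\to\infty}\big((e!)^rG_e\big)^{1/e}\geq\lim_{e\to\infty}\Big(\frac{(e!)^r}{(re)!}\Big)^{1/e}=r^{-r}>0.
\]
By Lemma \ref{cyclic}, the nonzero eigenvalues of $(c_1(X)\star_0)$ are the numbers $rP^{1/r}\zeta$ with $\zeta^r=1$, and each is simple.
\end{proof}

For the case (ii) we use a different source of positivity.

\begin{lemma}\label{effective}
Suppose that $\dim U\times_XU=n+2r-4$. Then $p_i>0$ for $0\leq i\leq c$, and
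\[
\int_Xh^{j_3}\cup\Lambda\big(h^{j_2}\cup\Lambda h^{j_1}\big)\geq0\quad\text{for all }j_1,j_2,j_3\geq0.
\]
\end{lemma}
\begin{proof}
We have $\dim U\times_XU\geq2\dim U-n$, so $U$ has pure dimension $n+r-2$ by (a). Thus $M:=\overline M_{0,2}(X,1)=U\times_FU$ has the expected dimension $n+r-1$, and its virtual class is its fundamental class. Since $h_1$ and $h_2$ are nef, each component of $M$ contributes a nonnegative amount to $p_i$.

Let $M_0$ be a component coming from a family of lines that covers $X$, and put
\[
s_i:=\int_{M_0}h_1^{r-1+i}h_2^{n-i}.
\]
By (b), $s_0$ and $s_c$ are positive. The Khovanskii--Teissier inequalities \cite[Section 1.6]{La} give $s_i^c\geq s_0^{c-i}s_c^i$. Hence $p_i>0$.

The second expression is the integral of a monomial in nef classes over the Gysin pull-back of $[M]\times[M]$ to $M\times_XM$. This fibre product is a $\bP^1\times\bP^1$-bundle over $U\times_XU$, so it has the expected dimension. The Gysin pull-back is therefore an effective cycle.
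\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in the case (ii)]
The inequality $r>(2n+2)/3$ is equivalent to $c+1<\delta$. If $c\leq1$ we are in the case (i), so let $c\geq2$. Put $k:=\lceil c/2\rceil$. Then $2k<\delta$ and $0\leq n-(k+r)\leq k$. By Lemma \ref{barth} and Poincar\'e duality,
\[
V_k=\bC h^k\oplus\bC h^{k+r}.
\]
By Lemma \ref{cyclic}, $A$ has at most $2r$ nonzero eigenvalues. So far the dimension condition has not been used.

Expanding $(h+\Lambda)^r$ according to the number of factors $\Lambda$, we obtain
\[
A^rh^k=a\,h^k+h^{k+r},\qquad A^rh^{k+r}=\beta\,h^k+b\,h^{k+r}.
\]
Here $a=\sum_{i\leq k}p_i$ and $b=\sum_{i>k}p_i$ come from the words with one $\Lambda$, and $\beta$ comes from the words with two. By Lemma \ref{effective}, $b\geq0$ and $\beta\geq0$. The symmetry $p_i=p_{c-i}$ gives
\[
a-b=\sum_{i=c-k}^kp_i>0.
\]
The eigenvalues of $A^r|_{V_k}$ are
\[
\mu_\pm=\tfrac12\Big(a+b\pm\sqrt{(a-b)^2+4\beta}\Big).
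\]
They are real and distinct, with positive sum. So $\mu_+>|\mu_-|$, and Lemma \ref{cyclic} applies.
\end{proof}

\section{The case (iii) and the counterexamples}

\begin{proof}[Proof of Theorem \ref{main} in the case (iii)]
By Wi\'sniewski \cite{W1,W2}, a Fano manifold with $b_2\geq2$ and $r\geq(n+1)/2$ is one of the following:
\[
\bP^{r-1}\times\bP^{r-1},\qquad \bP^{r-1}\times Q^r,\qquad \bP(T_{\bP^r}),\qquad \bP_{\bP^r}\big(\cO^{\oplus(r-1)}\oplus\cO(1)\big),
\]
where $Q^r$ is a smooth quadric. The first three are homogeneous, and Conjecture $\cO$ holds for them by \cite{CL}. The last is the blow-up of $\bP^{2r-1}$ along a linear $\bP^{r-2}$, and the conjecture holds for it by \cite{Ya}.
\end{proof}

From now on let $X=X_{n,r}$, and put $k:=n+2-2r$. We assume $k\geq2$ and $r\geq4$. Let $a$ be the pull-back of the hyperplane class of $\bP^{k+r-1}$, and let $b$ be the tautological class, with projective bundles parametrizing quotients. The classes $a,b$ form a basis of $H^2(X,\bZ)$ and span the nef cone. The toric divisors have classes $a$ ($k+r$ times), $b$ ($r-1$ times) and $b-ka$ (once). Hence
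\[
c_1(X)=r(a+b),
\]
and $X$ is a Fano $n$-fold of index $r$. Batyrev's presentation \cite{Bat}, proved for toric Fano manifolds by Givental \cite{Gi2}, reads
\begin{equation}\label{presentation}
(H(X),\star_0)=\bC[a,b]\big/\big(a^{k+r}-(b-ka)^k,\ b^{r-1}(b-ka)-1\big).
\end{equation}
The element $a$ is invertible in this ring. With $u:=b/a$, the relations become $a^r=(u-k)^k$ and
\begin{equation}\label{root}
u^{r-1}(u-k)^{k+1}=1.
\end{equation}
The eigenvalue $\lambda=ra(1+u)$ attached to a solution satisfies
\[
(\lambda/r)^r=\mu(u),\qquad\text{where }\mu(u):=(u-k)^k(u+1)^r.
\]

Suppose that $X$ satisfies Conjecture $\cO$. Then $T(X)$ is attained at exactly one point of the spectrum of \eqref{presentation}. This point is fixed by complex conjugation. So $|\mu|$ attains its maximum over the roots of \eqref{root} at a real root with $\mu>0$. The next two lemmas will contradict this. We set
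\[
\sigma:=k^{-\frac{r-1}{k+1}}<1,\qquad B:=k^{\frac{r+k}{k+1}}\Big(1+\frac{1+\sigma}{k}\Big)^r.
\]

\begin{lemma}\label{real}
If $u$ is a real root of \eqref{root}, then $\mu(u)<\max(k^k,B)$.
\end{lemma}
\begin{proof}
Let $u=k+s$ with $s>0$. Then \eqref{root} gives $s<\sigma$, and so $\mu(u)<\sigma^k(k+1+\sigma)^r=B$.

Let $0<u<k$. Then \eqref{root} forces $k$ to be odd, and so $\mu(u)<0$.

Let $u=-v$ with $v>0$. Then \eqref{root} gives $v<1$, and so
\[
|\mu(u)|=(k+v)^k(1-v)^r\leq k^k\exp(v-rv)<k^k.\qedhere
\]
\end{proof}

\begin{lemma}\label{complex}
Equation \eqref{root} has a root $u_1$ with
\[
(k+1)^{-\frac{k+1}{r-1}}\leq|u_1|\leq1,\qquad|\arg u_1|\leq\frac{3\pi}{2(r-1)}.
\]
Its real part $x$ lies in $[0,1]$, and $|\mu(u_1)|\geq k^k(1+x)^{r-2}$.
\end{lemma}
\begin{proof}
Let $\omega:=1$ if $k$ is odd, and $\omega:=\exp(\pi\sqrt{-1}/(r-1))$ if $k$ is even. Then $\omega^{r-1}=(-1)^{k+1}$. Using the principal branch, consider the map
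\[
u\longmapsto\omega\,(k-u)^{-\frac{k+1}{r-1}}.
\]
It sends the closed unit disc continuously to itself. Let $u_1$ be a fixed point, which exists by Brouwer's theorem. Then $u_1$ solves \eqref{root}, and the bounds on $|u_1|$ follow from $1\leq|k-u_1|\leq k+1$. The bound on $\arg u_1$ follows from
\[
(k+1)\,|\arg(k-u_1)|\leq(k+1)\arcsin\frac1k\leq\frac\pi2.
\]

Since $r\geq4$, we get $x\geq0$. Finally,
\[
|\mu(u_1)|\geq(k-x)^k(1+x)^r\geq k^k\Big(1-\frac x2\Big)^2(1+x)^r\geq k^k(1+x)^{r-2}.
\]
Here we used that $(1-x/k)^k$ increases with $k$, and that $(1-x/2)(1+x)\geq1$ on $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
By Lemma \ref{real} and Lemma \ref{complex}, Conjecture $\cO$ fails for $X$ as soon as
\begin{equation}\label{goal}
k^k(1+x)^{r-2}\geq B.
\end{equation}
We show that \eqref{goal} holds for all but finitely many pairs $(k,r)$ with $k\geq2$ and $r\geq4$. Otherwise there is an infinite sequence of exceptions of one of the following three kinds.

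\emph{$k$ is fixed and $r\to\infty$.} Then $x\to1$ and $\sigma\to0$. The $r$-th root of the left side of \eqref{goal} tends to $2$. With $\theta:=1/(k+1)\neq1/2$, we have
\[
B^{1/r}\longrightarrow k^{\frac1{k+1}}\Big(1+\frac1k\Big)=\theta^{-\theta}(1-\theta)^{-(1-\theta)}<2.
\]

\emph{$k\to\infty$ and $r\geq k^{3/2}$.} Again $x\to1$, so the $r$-th root of the left side has lower limit at least $2$. On the other hand $B^{1/r}\to1$.

\emph{$k\to\infty$ and $r<k^{3/2}$.} Then $\log B=O(\sqrt k\log k)$, while the logarithm of the left side is at least $k\log k$.

In each case \eqref{goal} holds eventually, which is a contradiction. This proves the existence of $n_0$.

Finally let $r=n/2\geq50$, so that $k=2$. Lemma \ref{complex} gives
\[
x\geq3^{-3/49}\cos\frac{3\pi}{98}>0.93.
\]
Also $\sigma<10^{-4}$, so $B<2^{2/3}\cdot1.89^{\,r}$. It is therefore enough to have
\[
4\cdot1.93^{\,r-2}\geq2^{2/3}\cdot1.89^{\,r}.
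\]
At $r=50$ the natural logarithm of the left side exceeds $32.9$, and that of the right side is less than $32.3$. The ratio of the left side to the right side increases with $r$. So \eqref{goal} holds for all $r\geq50$.
\end{proof}

\begin{thebibliography}{GHIKLS}

\bibitem[Ba]{Ba} W. Barth, \emph{Transplanting cohomology classes in complex-projective space}, Amer. J. Math. 92 (1970), 951--967.

\bibitem[Bat]{Bat} V. Batyrev, \emph{Quantum cohomology rings of toric manifolds}, Ast\'erisque 218 (1993), 9--34.

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[CL]{CL} D. Cheong, C. Li, \emph{On the conjecture $\cO$ of GGI for $G/P$}, Adv. Math. 306 (2017), 704--721.

\bibitem[GGI]{GGI} S. Galkin, V. Golyshev, H. Iritani, \emph{Gamma classes and quantum cohomology of Fano manifolds: Gamma conjectures}, Duke Math. J. 165 (2016), 2005--2077.

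\bibitem[GHIKLS]{GHIKLS} S. Galkin, J. Hu, H. Iritani, H.-Z. Ke, C. Li, Z. Su, \emph{Revisiting Gamma conjecture I: counterexamples and modifications}, arXiv:2405.16979.

\bibitem[GI]{GI} S. Galkin, H. Iritani, \emph{Gamma conjecture via mirror symmetry}, Adv. Stud. Pure Math. 83 (2019), 55--115.

\bibitem[Gi1]{Gi} A. Givental, \emph{Equivariant Gromov--Witten invariants}, Int. Math. Res. Not. 1996, no. 13, 613--663.

\bibitem[Gi2]{Gi2} A. Givental, \emph{A mirror theorem for toric complete intersections}, Progr. Math. 160, Birkh\"auser, 1998, 141--175.

\bibitem[GP]{GP} T. Graber, R. Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999), 487--518.

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Varieties of small codimension in projective space}, Bull. Amer. Math. Soc. 80 (1974), 1017--1032.

\bibitem[HKLY]{HKLY} J. Hu, H.-Z. Ke, C. Li, T. Yang, \emph{Gamma conjecture I for del Pezzo surfaces}, Adv. Math. 386 (2021).

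\bibitem[JL]{JL} T. Jiang, J. Li, \emph{Homogeneity of convex rationally connected varieties}, arXiv:2612.40929.

\bibitem[Ke]{Ke} H.-Z. Ke, \emph{On conjecture $\cO$ for projective complete intersections}, arXiv preprint, 2018.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[LMS]{LMS} C. Li, L. Mihalcea, R. Shifler, \emph{Conjecture $\cO$ holds for the odd symplectic Grassmannian}, Bull. Lond. Math. Soc. 51 (2019), 705--714.

\bibitem[W1]{W1} J. Wi\'sniewski, \emph{On a conjecture of Mukai}, Manuscripta Math. 68 (1990), 135--141.

\bibitem[W2]{W2} J. Wi\'sniewski, \emph{On Fano manifolds of large index}, Manuscripta Math. 70 (1991), 145--152.

\bibitem[Ya]{Ya} Z. Yang, \emph{Gamma conjecture I for blowing up $\bP^n$ along $\bP^r$}, arXiv preprint, 2022.

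\end{thebibliography}

\end{document}
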